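\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mlemma}{Main Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
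\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\oM}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\title{A product formula for punctured Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For arbitrary simple normal crossings pairs $V$ and $W$, we express the punctured log Gromov--Witten classes of $V\times W$ as an explicit finite sum of products of punctured classes of $V$ and $W$. The formula holds in every genus, in ordinary Chow groups and with ordinary Gysin maps. We also show that the usual relative Gromov--Witten classes of two smooth pairs do not determine the log invariants of their product.
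\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The earliest product formula in Gromov--Witten (GW) theory is the K\"unneth formula for quantum cohomology \cite{KM}. Behrend \cite{B} proved the formula in all genera, and orbifolds were treated in \cite{AJT}. Lee and Qu \cite{LQ} proved it in log GW theory when one of the two factors has trivial log structure. In this paper both factors carry log structures, and the contact orders may be negative.

Let $V$ be a smooth projective variety with a simple normal crossings divisor. The stack $\sM_\Gamma(V)$ of stable log maps with fixed genus, curve class and contact orders has a virtual class \cite{AC,C,GS}. Together with the evaluation and stabilization maps, it defines the \emph{GW classes}
\[
R^V_\Gamma(\alpha)=\operatorname{PD}\pi_*\big(ev^*\alpha\cap[\sM_\Gamma(V)]^{\vir}\big)\in H^*(\mbar_{g,n}).
\]
Let $\Delta$ be the diagonal of $\mbar_{g,n}$, and let $h$ be the natural map from $\sM(V\times W)$ to $\sM(V)\times_{\mbar_{g,n}}\sM(W)$. The theorem of Lee and Qu says that
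\begin{equation}\label{e:LQ}
h_*[\sM(V\times W)]^{\vir}=\Delta^!\big([\sM(V)]^{\vir}\times[\sM(W)]^{\vir}\big)
\end{equation}
if the log structure of $V$ is trivial. In that case the GW classes of $V$ and $W$ determine those of $V\times W$.

Without this assumption \eqref{e:LQ} is false. See \cite{R} and \cite[Section~5]{CHL}, and \cite{HPS,NR} for related failures. Two repairs are known. Herr \cite{H} replaces $\Delta^!$ by a log Gysin map, and Ranganathan \cite{R} replaces the moduli spaces by log modifications. A version in $K$-theory is proved in \cite{CHL}. These results concern nonnegative contact orders. To obtain invariants from them one needs lifts of the classes $R^V_\Gamma$ and $R^W_\Gamma$ to blow-ups of $\mbar_{g,n}$, so they do not decide whether the GW classes of the factors determine those of the product.

The \emph{punctured} theory of Abramovich, Chen, Gross and Siebert \cite{ACGS} attaches a virtual class to every realizable tropical type. Types with one vertex and no tropical moduli give the classes above. The other types describe boundary strata and maps with negative contact orders.

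Our \emph{first main result} is Theorem~\ref{t:main}, with Corollary~\ref{c:classes}. It expresses \emph{the punctured classes of $V\times W$ as an explicit bilinear combination of the punctured classes of $V$ and $W$}. The formula is a finite sum over pairs of tropical types. It involves only the ordinary diagonals of the boundary strata of $\mbar_{g,n}$, and its coefficients are integer polynomials in cotangent classes, read off from the cones of the two types. When $V$ has trivial log structure the sum has a single term, and we recover \eqref{e:LQ}.

Even for nonnegative contact orders, the formula uses classes of types with edges. One would prefer a formula using only the classes $R^V_\Gamma$ and $R^W_\Gamma$. Our \emph{second main result}, Theorem~\ref{t:no}, is that \emph{there is no such formula, bilinear or otherwise}. We construct a smooth pair $V=(X,D)$ with a symmetry of its cohomology which preserves all relative GW classes in all genera, but changes a genus zero primary invariant of $V\times(\bP^1,\infty)$.

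The proof of Theorem~\ref{t:main} starts from Behrend's diagram, as do those of \cite{LQ,H,R}. We then blow up the product of two moduli spaces of curves near the diagonal, as in the log products of Kato and Saito \cite{KS}, and express the log diagonal through ordinary diagonals by inclusion--exclusion. The last step converts piecewise linear functions into strata. It is related to the displacement rule of \cite{FS} and to the computations in \cite{MoR} and \cite{J}. We use the virtual classes of \cite{ACGS} throughout, and do not discuss the other classes with negative contact orders defined in \cite{BNR,HHS}.

\section{Preliminaries}\label{s:1}

\subsection{Log geometry}
We work over $\bC$ with fine saturated (fs) log structures. Chow groups \cite{Kr} and cohomology have rational coefficients. Stacks that are only locally of finite type are tacitly replaced by large enough quasi-compact open substacks. Fiber products are those of the underlying stacks, unless they are marked $\fs$.

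The \emph{cone} of a log stack at a geometric point is the dual of the characteristic monoid $\oM$ there. Sections of $\oM^{\gp}$ are thus linear functions on the cones. Such a section $m$ defines a line bundle $\cO(m)$, and we write $m\cap-$ for its first Chern class. If $m$ lies in $\oM$, then $\cO(m)$ has a canonical section, and $m\cap-$ can be refined to the zero locus of that section.

A log smooth stack $U$ is locally smooth over a toric variety. We use the following toric facts.
\begin{enumerate}[(T1)]
\item Near a point, each face $\kappa$ of the cone defines a \emph{closed stratum} $U_\kappa$. It is cut out by the \emph{ideal of $\kappa$}, which consists of the elements of $\oM$ not vanishing on $\kappa$. It is normal and Cohen--Macaulay, of codimension $\dim\kappa$.
\item If $m\in\oM^{\gp}$ vanishes on $\kappa$, then $\cO(m)$ has a canonical rational section on $U_\kappa$, with divisor $\sum m(\kappa'/\kappa)[U_{\kappa'}]$. Here $\kappa'$ runs over the cones having $\kappa$ as a facet, and $m(\kappa'/\kappa)$ is the value of $m$ on the primitive generator of the ray $\kappa'/\kappa$.
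\item Let $\widetilde U\to U$ be a log blow-up, $\kappa$ a cone of the subdivision, and $\bar\kappa$ the smallest cone of $U$ containing it. Then $[\widetilde U_\kappa]$ pushes forward to $[U_{\bar\kappa}]$ if $\dim\kappa=\dim\bar\kappa$, and to zero otherwise.
\end{enumerate}

\subsection{Punctured Gromov--Witten theory}
Let $V$ be a smooth projective variety with a simple normal crossings divisor $\bigcup_{j\in J}D_j$. We assume that the nonempty intersections of the $D_j$ are connected, which can be arranged by blowing up strata. We also assume $2g-2+n>0$.

\subsubsection{Types}
A \emph{type} $\tau$ consists of a connected graph $G$ with $n$ legs and the following labels. Each vertex $v$ has a genus $g_v$, a curve class $\beta_v$ and a subset $I_v\subset J$. Each leg and each oriented edge has a slope $u\in\bZ^J$, which changes sign with the orientation. The total genus is $g$. The cone of the type, also denoted by $\tau$, is
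\[
\big\{(\ell_e,\zeta_v)\ :\ \ell_e\ge0,\ \ \zeta_v\in\bR_{\ge0}^{I_v}\subset\bR^J,\ \ \zeta_w-\zeta_v=\ell_eu_e\text{ for }e\colon v\to w\big\},
\]
with its lattice of integer points. The type is \emph{realizable} if two conditions hold. First, the cone has a point at which all $\ell_e$, and all $\zeta_{v,j}$ with $j\in I_v$, are positive. Second, $u_j<0$ for a leg at $v$ implies $j\in I_v$.

A \emph{degeneration} of a realizable type $\tau$ is a realizable type $\tau'$ with an edge contraction $G'\to G$ which is compatible with genera, curve classes and slopes, and satisfies $I_v\subset I_{v'}$ whenever $v'\mapsto v$. The cone $\tau$ is then a face of $\tau'$.

\subsubsection{Moduli stacks}
Fix the slopes of the legs. Let $\fL_V$ be the stack of log curves $C$ with a section $\zeta\in\Gamma(C,\oM_C^{\gp})^J$ which has these slopes and lies in $\oM_C^J$ away from the markings. Subtracting the slopes identifies $\fL_V$ with the stack of log maps to $[\mathbb A^1/\mathbb G_m]^J$ with zero contact orders. Hence $\fL_V$ is log \'etale over the stack $\fM_{g,n}$ of prestable curves \cite[Section~3]{AW}. It is therefore log smooth over $\mbar_{g,n}$ \cite[Lemma~5.8]{H}, of dimension $3g-3+n$. Each point has a type, without curve classes, and the cone at the point is the cone of this type.

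Let $\tau$ be realizable, and let $\fM_G=\prod_v\fM_{g_v,n_v}$, with the log structure pulled back from $\fM_{g,n}$. Define
\[
\fM(\tau)\subset\fL_V\times_{\fM_{g,n}}\fM_G
\]
to be the reduced closed substack of points whose type is a degeneration of $\tau$ through the given contraction. Locally it is the closed stratum of $\fL_V$ attached to the face $\tau$.

On the universal curve over $\fM(\tau)$, the bundle $\cO_C(\zeta_j)$ has a canonical section $s_j$ away from the markings with $u_j<0$. Near such a marking $s_j$ is zero, because the value of $\zeta_j$ at the adjacent vertex lies in the ideal of $\tau$. We extend $s_j$ by zero.

The stack $\sM(V,\tau)$ over $\fM(\tau)$ parametrizes stable maps $f\colon C\to V$ of class $\beta_v$ on the subcurve indexed by $v$, together with isomorphisms
\begin{equation}\label{e:iso}
(\cO_C(\zeta_j),s_j)\cong f^*(\cO_V(D_j),1),\qquad j\in J.
\end{equation}
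This is the stack of basic stable punctured maps marked by $\tau$. The puncturing is the one generated by the $\zeta_j$, and for realizable $\tau$ the log ideal imposed by the marking is the ideal of $\tau$. See \cite[Sections~2.5 and~3.5]{ACGS} and \cite[Section~1]{BNR}.

\subsubsection{Perfect obstruction theories}
By \cite[Chapters~3 and~4]{ACGS}, $\sM(V,\tau)$ is a proper Deligne--Mumford stack, and the strict map $\sM(V,\tau)\to\fM(\tau)$ has a perfect obstruction theory. Its tangent and obstruction spaces are $H^0(f^*T_V)$ and $H^1(f^*T_V)$, where $T_V$ is the log tangent bundle. The class $[\sM(V,\tau)]^{\vir}$ is the virtual pullback \cite{M} of $[\fM(\tau)]$. If $G$ has one vertex and no edge, and $I_v=\emptyset$, we obtain $\sM_\Gamma(V)$ with its usual virtual class.

\subsubsection{Labelled nodes}
Suppose that $G$ is stable, that is, $2g_v-2+n_v>0$ for all $v$. Put
\[
B=\prod_v\mbar_{g_v,n_v},
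\]
with the log structure pulled back from $\mbar_{g,n}$. A node of a curve in $B$ is \emph{old} if it comes from an edge of $G$, and \emph{new} otherwise.

Let $B_k$ be the stack of curves in $B$ with an ordered list of $k$ distinct new nodes. It is smooth, and $\iota_k\colon B_k\to B$ is finite and unramified. We denote its diagonal by $\Delta_k$. Let $\Psi_i\in A^1(B_k)$ be the sum of the two cotangent classes at the $i$th node. If $\ell_i$ is the length of that node, then $c_1(\cO(\ell_i))=-\Psi_i$.

We also need the \'etale space $B^{(k)}\to B$ of the sheaf of $k$-tuples in $\oM_B$ whose nonzero entries are lengths of distinct new nodes. It contains $B_k$ as the zero locus of the $k$ canonical sections.

A \emph{$k$-degeneration} of $\tau$ is a degeneration $\tau'$ with an ordered list of $k$ distinct new edges of the stabilization of its graph. It defines a map $\fM(\tau')\to\fM(\tau)\times_BB_k$. This map is finite, of degree $|\Aut\tau'|$ onto a union of closed strata. Here automorphisms commute with the contraction and preserve each listed edge, and curve classes are ignored whenever we speak of $\fM(\tau')$.

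\section{The product formula for virtual classes}\label{s:2}

\subsection{Setup}
Let $V$ and $W$ be pairs as in Section~\ref{s:1}. A type for $V\times W$ is a pair $\omega=(\tau,\rho)$ of types for $V$ and $W$ with the same graph $G$. We assume that $\omega$ is realizable and that $G$ is stable. The latter is no loss of generality, by Remark~\ref{r:general}. Then $\tau$ and $\rho$ are realizable. The cone $\omega$ is the part of $\tau\times\rho$ where the two lengths of each edge agree, and it meets the interior of $\tau\times\rho$.

\subsubsection{The coefficients}
Let $\tau'$ and $\rho'$ be $k$-degenerations of $\tau$ and $\rho$. Their listed edges are numbered $1,\dots,k$. Number the edges of $G$ by $k+1,\dots,r$, in an order fixed once and for all. For $1\le i\le r$, let $x_i$ and $y_i$ be the lengths of the $i$th edge in the stabilized graphs of $\tau'$ and $\rho'$. Put
\[
m_i=\min(x_i,y_i).
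\]
Subdivide $\tau'\times\rho'$ by the hyperplanes $x_i=y_i$. Then $\omega$ is a cone of the subdivision, because $x_i$ and $y_i$ vanish on $\tau\times\rho$ for $i\le k$.

\begin{defn}\label{d:c}
A \emph{chain} is a sequence $\omega=\kappa_0\subseteq\kappa_1\subseteq\dots\subseteq\kappa_r$ of cones of the subdivision with
\[
\dim\kappa_i\le\dim\kappa_{i-1}+1,\qquad\dim\kappa_r=\dim\tau'+\dim\rho'.
\]
Let $\lambda_i$ be the first of the functions $0,x_i,y_i$ which agrees with $m_i$ on $\kappa_{i-1}$, and put
\[
w_i=\begin{cases}
(\lambda_i-m_i)(\kappa_i/\kappa_{i-1})&\text{if }\kappa_i\ne\kappa_{i-1},\\
\Psi_i&\text{if }\kappa_i=\kappa_{i-1},\ i\le k\text{ and }\lambda_i\ne0,\\
0&\text{otherwise.}
\end{cases}
\]
We define
\[
c(\tau',\rho')=\sum_{\text{chains}}w_1\cdots w_r\ \in\ \bZ[\Psi_1,\dots,\Psi_k].
\]
\end{defn}

In particular $c(\tau',\rho')=0$ unless
\begin{equation}\label{e:dim}
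\dim\tau'+\dim\rho'\le\dim\omega+r.
\end{equation}

\begin{example}\label{x:rays}
Suppose that $\omega=0$, $k=r=2$, and $\tau'$, $\rho'$ are rays with integral coordinates $s$, $t$. Write $x_i=a_is$ and $y_i=b_it$, with $a_i,b_i>0$. The weight $w_1$ vanishes unless $\kappa_1$ is an interior ray. For such a ray, the two possible weights $w_2$ add up to the change of slope of $-m_2$ across it. This is $\gcd(a_2,b_2)$ for the ray through $(b_2,a_2)$, and zero for any other. Hence
\[
c(\tau',\rho')=-\min(a_1b_2,a_2b_1)<0.
\]
\end{example}

\subsubsection{The diagram}
Write $\fX=\fM(\tau)$, $\fY=\fM(\rho)$ and
\[
\fP=\fX\times_B\fY,\qquad P=\sM(V,\tau)\times_B\sM(W,\rho).
\]
Every cone of $\fX\times_B^{\fs}\fY$ has $\omega$ as a face. Let $\fQ$ be the closed substack cut out by the ideal of $\omega$. The map $q\colon\fQ\to\fP$ is finite.

Following \cite{B}, let $\fD$ be the stack of diagrams $C'\xleftarrow{p'}C\xrightarrow{p''}C''$ of curves in $\fM_G$, where $p'$ and $p''$ are partial stabilizations over each vertex and $C\to C'\times C''$ is a stable map. We give it the log structure coming from $C$. The map $\fD\to\fM_G$ remembering $C$ is \'etale, and the map $\fD\to\fM_G\times\fM_G$ remembering $(C',C'')$ is proper \cite[Proposition~3, Lemma~4]{B}.

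Let $\zeta'$ and $\zeta''$ be the parts of $\zeta$ belonging to $V$ and $W$. Let
\[
\fZ\subset\fM(\omega)\times_{\fM_G}\fD
\]
be the open substack on which each $\cO_C(\zeta'_j)$ has degree zero on the components contracted by $p'$, and likewise for $\zeta''$ and $p''$. It is \'etale over $\fM(\omega)$.

The degree on a component is the sum of the outgoing slopes, so the condition says that $\zeta'$ and $\zeta''$ are pulled back from $C'$ and $C''$. Since $\omega$ meets the interior of $\tau\times\rho$, the ideals of $\tau$ and $\rho$ map into the ideal of $\omega$. We obtain log maps from $\fZ$ to $\fX$ and $\fY$, and a map $l\colon\fZ\to\fQ$. These fit into the diagram
\begin{equation}\label{e:diagram}
\vcenter{\xymatrix{
\sM(V\times W,\omega)\ar[r]^-h\ar[d]^b&P\ar[r]\ar[d]&\sM(V,\tau)\times\sM(W,\rho)\ar[d]^a\\
\fZ\ar[r]^{q\circ l}&\fP\ar[r]\ar[d]&\fX\times\fY\ar[d]\\
&B\ar[r]^-{\Delta_0}&B\times B,
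}}
\end{equation}
where $h$ and $b$ are defined by projecting to $V$ and $W$ and stabilizing.

Finally, let $\fX_k\subset\fX^{(k)}$ and $\fY_k\subset\fY^{(k)}$ be the pullbacks of $B_k\subset B^{(k)}$. On $\fX^{(k)}\times\fY^{(k)}$ the lengths $x_i,y_i$, for $1\le i\le r$, are global sections of $\oM$. Take the log blow-up of the ideals $(x_i,y_i)$. Let $\fS_k$ be its closed stratum attached to $\omega$, and $p$ the projection. Refining the first $k$ factors below to the zero loci of $m_1,\dots,m_k$, we obtain a class
\[
\mu_k=p_*\Big(\prod_{i\le k}(-m_i)\prod_{i>k}(x_i-m_i)\cap[\fS_k]\Big)\in A_*(\fX_k\times\fY_k).
\]

\subsection{Product formula in punctured GW theory}
We write $j$ for any of the finite maps which forget a degeneration or a list of nodes.

\begin{mlemma}
\leavevmode
\begin{enumerate}[(I)]
\item The squares of \eqref{e:diagram} are cartesian, and the obstruction theory of $b$ is the pullback of that of $a$.
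\item $\fZ$ and $\fQ$ are reduced, of pure dimension $3g-3+n-\dim\omega$, and $l$ is proper and birational.
\item In $A_*(\fP)$ we have
\[
q_*[\fQ]=\sum_{k\ge0}\frac1{k!}\,j_*\Delta_k^!\mu_k.
\]
\item There are classes $\tilde c(\tau',\rho')\in A^*(B_k\times B_k)$, restricting to $c(\tau',\rho')$ on the diagonal, such that
\[
\mu_k=\sum_{\tau',\rho'}\frac{\tilde c(\tau',\rho')\cap j_*\big([\fM(\tau')]\times[\fM(\rho')]\big)}{|\Aut\tau'|\,|\Aut\rho'|}.
\]
The sum is over $k$-degenerations without curve classes.
\end{enumerate}
\end{mlemma}

\begin{thm}\label{t:main}
Let $V$ and $W$ be projective simple normal crossings pairs, and let $\omega=(\tau,\rho)$ be a realizable type for $V\times W$ with stable graph. Then in $A_*(P)$ we have
\begin{multline*}
h_*[\sM(V\times W,\omega)]^{\vir}\\
=\sum_{k\ge0}\ \sum_{\tau',\rho'}
\frac{j_*\Big(c(\tau',\rho')\cap\Delta_k^!\big([\sM(V,\tau')]^{\vir}\times[\sM(W,\rho')]^{\vir}\big)\Big)}{k!\,|\Aut\tau'|\,|\Aut\rho'|},
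\end{multline*}
where $\tau'$ and $\rho'$ run over the isomorphism classes of $k$-degenerations of $\tau$ and $\rho$. Only finitely many terms are nonzero.
\end{thm}

\begin{proof}
Since $\fZ$ is \'etale over $\fM(\omega)$, (I) gives $[\sM(V\times W,\omega)]^{\vir}=a^![\fZ]$. Costello's theorem \cite[Theorem~5.0.1]{Co}, in the form proved in \cite{HW}, says that virtual classes push forward to virtual classes under a proper birational change of base. By (II) it applies to $l$. Virtual pullback also commutes with finite pushforward, Chern classes and Gysin maps \cite[Section~4]{M}. Therefore
\[
h_*[\sM(V\times W,\omega)]^{\vir}=a^!q_*[\fQ]=\sum_k\frac1{k!}\,j_*\Delta_k^!\,a^!\mu_k
\]
by (III). Now substitute (IV). The class $a^!([\fM(\tau')]\times[\fM(\rho')])$ is the sum of the classes $[\sM(V,\tau')]^{\vir}\times[\sM(W,\rho')]^{\vir}$ over all distributions of the curve classes. Collecting isomorphic distributions replaces the automorphism groups by those of the types with curve classes. The sum is finite because $\sM(V,\tau)$ and $\sM(W,\rho)$ are of finite type.
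\end{proof}

\subsection{Proof of the Main Lemma}

\subsubsection*{(I)}
It suffices to treat the rectangle formed by the upper two squares. As in \cite[Proposition~5]{B}, a stable map $C\to V\times W$ is equivalent to a point of $\fD$ together with stable maps $C'\to V$ and $C''\to W$. If the isomorphisms \eqref{e:iso} exist on $C$, then $\cO_C(\zeta'_j)$ has degree zero on the components contracted by $p'$, and similarly for $p''$. So $b$ does land in $\fZ$.

Over $\fZ$, the pair $(\cO_C(\zeta'_j),s_j)$ is the pullback of the corresponding pair on $C'$. This is clear away from the markings of $C'$ with $u_j<0$. Near such a marking and its preimage both sections are zero, since the values of $\zeta'_j$ at all vertices involved lie in the ideal of $\omega$.

As $Rp'_*\cO_C=\cO_{C'}$, the isomorphisms \eqref{e:iso} on $C$ correspond bijectively to those on $C'$. The same holds for $W$, so the rectangle is cartesian. The equalities $Rp'_*\cO_C=\cO_{C'}$ and $Rp''_*\cO_C=\cO_{C''}$, with $T_{V\times W}=T_V\boxplus T_W$, identify the obstruction theories as in \cite[Proposition~6]{B}.

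\subsubsection*{(II)}
The stack $\fL_V\times^{\fs}_{\mbar_{g,n}}\fL_W$ is log smooth of dimension $3g-3+n$. Locally, $\fX\times_B^{\fs}\fY$ is cut out in it by the ideals of $\tau$ and $\rho$. These map into the ideal of $\omega$, so $\fQ$ is locally the closed stratum attached to $\omega$. Likewise $\fZ$ is locally a closed stratum of $\fL_{V\times W}$. The first assertion follows from (T1). We also see that the points whose cone is $\omega$ are dense in both stacks.

For properness, consider
\[
\fZ^\sharp=(\fX\times\fY)\times^{\fs}_{\fM_G\times\fM_G}\fD,
\]
which is proper over $\fX\times\fY$. We claim that $\fZ\to\fZ^\sharp$ is a closed embedding of underlying stacks.

Work near a point of $\fZ^\sharp$, with a chart by its characteristic monoid $\Lambda$. The cone $\omega$ is a face of the dual of $\Lambda$. Pull back $\zeta'$ and $\zeta''$ from $C'$ and $C''$ to $C$. As a functor on log schemes, $\fZ$ is the subfunctor of $\fZ^\sharp$ on which the values of these pullbacks at the vertices of $C$ lie in $\oM$, and on which the resulting ideal of $\omega$ maps to zero.

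Consider the value of $\zeta'_j$ at a vertex contracted by $p'$. If the vertex is contracted to an unmarked smooth point or to a node, the value lies between two values on $C'$, and so belongs to $\Lambda$. If it is contracted to a marking, the value has the form $\zeta'_{v,j}+u_j\ell$, where $v$ is a vertex of $C'$ and $\ell\in\Lambda$ vanishes on $\omega$. This belongs to $\Lambda$ when $u_j\ge0$. When $u_j<0$ it is positive on the interior of $\omega$, by realizability. The same applies to $\zeta''$.

Let $\Lambda'\subset\Lambda^{\gp}$ be the saturation of the monoid generated by $\Lambda$ and all these values, and let $I\subset\Lambda'$ be the ideal of $\omega$. Locally, $\fZ\to\fZ^\sharp$ is a base change of
\[
\spec\bC[\Lambda']/(I)\longrightarrow\spec\bC[\Lambda].
\]
The added generators are positive on the interior of $\omega$. Hence an element of $\Lambda'\setminus I$ has a multiple in $\Lambda$, and so lies in $\Lambda$. The map is therefore a closed embedding, as claimed. Since $\fQ$ is finite over $\fX\times\fY$, it follows that $l$ is proper.

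Over the open set where $C'$ and $C''$ are stable we have $C=C'=C''$, so $\fD=B$ and $\Lambda'=\Lambda$. There $l$ is an isomorphism. This open set contains all points whose cone is $\omega$, because $G$ is stable. Thus $l$ is birational.

\subsubsection*{(III)}
We first blow up a neighborhood of the diagonal. On $B\times B$, write $x_e$ and $y_f$ for the lengths of the nodes of the two curves. Let $\cN\to B\times B$ be the \'etale space of the sheaf of partial matchings between the new nodes of the two curves. Under generization, a matched pair is dropped when one of its nodes is smoothed. Matching each new node with itself lifts the diagonal to a map $B\to\cN$.

Let $\widetilde\cN\to\cN$ be the log blow-up of the ideals $(x_e,y_f)$ for the matched pairs and $(x_e,y_e)$ for the old nodes. Locally, each matched pair contributes the blow-up of the origin in a factor $\mathbb A^2$, and each old node contributes a $\bP^1$-bundle. So $\widetilde\cN$ is smooth. The diagonal lifts further to a strict regular local immersion
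\[
\widetilde\Delta\colon B\to\widetilde\cN
\]
of codimension $\dim B+|E(G)|=3g-3+n$.

Let $\cN_k\subset\cN\times_{B\times B}(B_k\times B_k)$ be the open and closed substack where the two $i$th nodes are matched, for every $i$. It is \'etale over $B_k\times B_k$, and $\Delta_k$ lifts to it. Put
\[
\cE_k=\widetilde\cN\times_\cN\cN_k,\qquad\cF_k=\cE_k\times_{\cN_k}B_k,\qquad\cF=\cF_0.
\]
The map $\cE_k\to\widetilde\cN$ is locally the inclusion of the intersection of the exceptional divisors defined by $m_1,\dots,m_k$, and $\cE_k\to\cN_k$ is smooth. Hence $\cF_k\to\widetilde\cN$ is a regular local immersion, and its Gysin map is $\Delta_k^!(m_1\cdots m_k\cap-)$.

The total transform of the diagonal in the blow-up of $\mathbb A^2$ is the sum of the strict transform and the exceptional curve. So $\cF$ is reduced and of pure dimension, and locally on $B$ its components are indexed by the subsets $K$ of the new nodes. The component indexed by $K$ occurs in $j_*[\cF_k]$ with multiplicity $k!\binom{|K|}k$. Thus $\sum_k(-1)^kj_*[\cF_k]/k!$ is the class of the component with $K=\emptyset$.

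That component is $B\times(\bP^1)^{E(G)}$. On it, $\widetilde\Delta$ is a constant section, and $x_e-m_e$ cuts out a point of the factor $\bP^1$ indexed by $e$. We conclude that in $A_*(\cF)$
\begin{equation}\label{e:incl}
[B]=\sum_{k\ge0}\frac{(-1)^k}{k!}\prod_{e\in E(G)}(x_e-m_e)\cap j_*[\cF_k].
\end{equation}

Next we construct a stack on which \eqref{e:incl} can act. Take the log blow-up of $\fX\times\fY$ in the ideals $(x_e,y_e)$ for the old nodes and $(x_e,y_f)$ for \emph{all} pairs of new nodes. The cone $\omega$ belongs to the subdivision. Let $\fT$ be its closed stratum. Then $\fT_\cN=\fT\times_{B\times B}\cN$ maps to $\widetilde\cN$. Since $\widetilde\cN$ is smooth, its diagonal defines a refined product
\[
A_*(\cF)\otimes A_*(\fT_\cN)\longrightarrow A_*(\cF\times_{\widetilde\cN}\fT_\cN)=A_*(\fT\times_{B\times B}B).
\]
Multiplication by the class of a regular local immersion is its Gysin map. We multiply \eqref{e:incl} by $[\fT_\cN]$ and push forward to $\fP$.

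Consider the right side. The pullback of $\fT$ to $B^{(k)}\times B^{(k)}$ maps projectively and birationally to $\fS_k$, by (T3). By the projection formula the $k$th term becomes $j_*\Delta_k^!\mu_k/k!$.

The left side is $\widetilde\Delta^![\fT_\cN]$. As $\widetilde\Delta$ is strict and log blow-ups are monomorphisms of fs log stacks, this class lives on
\[
\fT^\dagger=\fT_\cN\times_{\widetilde\cN}B=\fT\times^{\fs}_{B\times B}B,
\]
which is strict over $\fT$. Locally $\fT$ is the stratum $\fU_\omega$ of a log blow-up $\fU$ of $\fL_V\times\fL_W$. Hence $\fT^\dagger$ is locally the stratum attached to $\omega$ in the fs pullback of $\fU$ to the diagonal of $\mbar_{g,n}$. This pullback is a log blow-up of $\fL_V\times^{\fs}_{\mbar_{g,n}}\fL_W$.

By (T1), $\fT$ is Cohen--Macaulay and $\dim\fT-\dim\fT^\dagger=3g-3+n$. So $\widetilde\Delta^![\fT_\cN]=[\fT^\dagger]$. By (T3) this class pushes forward to $[\fQ]$, which proves (III).

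\subsubsection*{(IV)}
Apply the $r$ factors in the definition of $\mu_k$ one after another, starting from the stratum $\kappa_0=\omega$. On the closed stratum of a cone $\kappa_{i-1}$, split the $i$th factor as
\[
-m_i=(\lambda_i-m_i)-\lambda_i\quad(i\le k),\qquad
x_i-m_i=(\lambda_i-m_i)+(x_i-\lambda_i)\quad(i>k).
\]
All summands are global sections of $\oM^{\gp}$. The first summand vanishes on $\kappa_{i-1}$. By (T2) it gives the strata $\kappa_i\ne\kappa_{i-1}$, with the multiplicities $w_i$.

The second summand is a line bundle pulled back from $B^{(k)}\times B^{(k)}$. We keep its Chern class as a coefficient and put $\kappa_i=\kappa_{i-1}$. On the diagonal of $B_k$ this class is $\Psi_i$ if $i\le k$ and $\lambda_i\ne0$. In the other cases it is zero there. Indeed, for $i>k$ the function $m_i$ is nonzero on $\omega$, so $\lambda_i$ is $x_i$ or $y_i$.

This procedure computes the refined classes. If $i\le k$ and $\lambda_i=0$, we have taken the divisor of the canonical section of $\cO(m_i)$. If $\lambda_i\ne0$, the stratum already lies in its zero locus. In particular, all $x_i$ and $y_i$ are nonzero on each final cone $\kappa_r$ that occurs. The smallest cone $\tau'\times\rho'$ containing $\kappa_r$ therefore comes from a pair of $k$-degenerations.

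The coefficient of each monomial in the Chern classes is a cycle, so its pushforward can be computed locally at the generic points of the stratum $\tau'\times\rho'$. By (T3), only the cones $\kappa_r$ of full dimension contribute, each with degree one. We obtain the sum over chains in Definition~\ref{d:c}. Finally, the class of this stratum is $j_*([\fM(\tau')]\times[\fM(\rho')])$ divided by $|\Aut\tau'|\,|\Aut\rho'|$. \qed

\begin{remark}\label{r:general}
Suppose that the graph of $\omega$ has an unstable vertex $v$. Then $\beta_v\ne0$, or the moduli stack is empty. Adding a leg of slope zero at $v$ replaces the moduli stack by the universal subcurve indexed by $v$, and the virtual class by its flat pullback. Inserting an ample divisor at the new leg and pushing forward returns a nonzero multiple of the original class. So Theorem~\ref{t:main} computes the classes of all realizable types.

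For nonnegative contact orders, the restriction to simple normal crossings is also harmless. Every projective log smooth variety has a log blow-up of this kind \cite{Ni}, whose virtual classes push forward to the original ones \cite{AW}.
\end{remark}

\section{Applications to Gromov--Witten classes}\label{s:3}

A leg of $\tau$ at $v$ with slope $u$ evaluates in the intersection of the $D_j$ with $j\in I_v$ or $u_j\ne0$. Let $V_\tau$ be the product of these strata over all legs. For a $k$-degeneration $\tau'$ of $\tau$ and $\alpha\in H^*(V_\tau)$, put
\[
R^V_{\tau'}(\alpha)=\operatorname{PD}\pi_*\big(ev^*\alpha\cap[\sM(V,\tau')]^{\vir}\big)\in H^*(B_k).
\]

\begin{corollary}\label{c:classes}
For $\alpha\in H^*(V_\tau)$ and $\alpha'\in H^*(W_\rho)$, we have in $H^*(B)$
\[
R^{V\times W}_\omega(\alpha\times\alpha')=\sum_{k\ge0}\ \sum_{\tau',\rho'}\frac{\iota_{k*}\big(c(\tau',\rho')\,R^V_{\tau'}(\alpha)\,R^W_{\rho'}(\alpha')\big)}{k!\,|\Aut\tau'|\,|\Aut\rho'|}.
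\]
\end{corollary}

\begin{proof}
Cap Theorem~\ref{t:main} with the insertions and push forward to $B$. On $B_k$, the map $\Delta_k^!$ takes an exterior product to the cup product.
\end{proof}

For ordinary stable log maps, $G$ has no edge and $\omega=0$. By \eqref{e:dim}, the term $k=0$ of Theorem~\ref{t:main} is then the right side of \eqref{e:LQ}. Every other term has
\begin{equation}\label{e:two}
2\le\dim\tau'+\dim\rho'\le k.
\end{equation}
The theorem thus computes the exact error in \eqref{e:LQ}. It also extends the theorem of Lee and Qu to punctured maps.

\begin{corollary}
If $V$ has trivial log structure, then for every $\omega$ as in Theorem~\ref{t:main},
\[
h_*[\sM(V\times W,\omega)]^{\vir}=\Delta_0^!\big([\sM(V,\tau)]^{\vir}\times[\sM(W,\rho)]^{\vir}\big).
\]
\end{corollary}

\begin{proof}
Here $\dim\omega=\dim\rho$, and $\dim\tau'$ is the number of edges of $\tau'$, which is at least $r$. So \eqref{e:dim} forces $\rho'=\rho$, hence $k=0$ and $\tau'=\tau$. Modulo $\omega$, the functions $x_i-y_i$ are integral coordinates, and the cones containing $\omega$ are the coordinate orthants and their faces. Only the chain which adds the positive axes in order contributes, and its weight is $1$.
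\end{proof}

\section{Relative invariants of the factors do not suffice}\label{s:4}

\subsection{Statement}
Let $V=(X,D)$ with $D$ smooth and connected. For discrete data $\Gamma=(g,n,\beta,\mu)$, where $\mu$ is an ordered partition of $D\cdot\beta$ of length $\ell(\mu)$, the GW classes are maps
\[
R_\Gamma\colon H^*(X)^{\otimes n}\otimes H^*(D)^{\otimes\ell(\mu)}\to H^*(\mbar_{g,n+\ell(\mu)}).
\]
By \cite{AMW} they agree with the relative classes of Li \cite{Li}.

A \emph{symmetry} of $V$ is a triple of involutions, all denoted by $\phi$, of the graded rings $H^*(X)$ and $H^*(D)$ and of the group $H_2(X,\bZ)$. We require it to be compatible with restriction, with integration and with the pairing of $H^2$ and $H_2$. We also require it to fix $[D]$ and the Chern classes of $X$, and hence those of $D$.

From now on $W=(\bP^1,\infty)$. For $H\in H^2(X)$ and a curve class $\gamma$ with $D\cdot\gamma=0$, consider the genus zero invariant
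\[
I_V(\gamma,H)=\int_{[\sM_{0,5}(V\times W,(\gamma,2))]^{\vir}}ev_5^*H\,\prod_{i=1}^4ev_i^*(H\times\pt).
\]
The fifth marking has contact order $2$ with $X\times\infty$, and all other contact orders are zero.

\begin{thm}\label{t:no}
There are a smooth projective variety $X$, a smooth connected divisor $D\subset X$ and a symmetry $\phi$ of $V=(X,D)$ with the following properties.
\begin{enumerate}[(a)]
\item $R_{(g,n,\phi\beta,\mu)}\circ\phi=R_{(g,n,\beta,\mu)}$ for all $g,n,\beta,\mu$, where $\phi$ acts on every insertion.
\item $I_V(\phi\gamma,\phi H)\ne I_V(\gamma,H)$ for some $\gamma$ and $H$.
\end{enumerate}
\end{thm}

A rule computing the invariants of $V\times W$ from the cohomology rings, Chern classes and relative GW classes of $V$ and $W$ would give the same value to both sides of (b). So no such rule exists.

We first construct a threefold with two curve classes which the relative classes do not distinguish, but which $I_V$ does. We then pass to a complete intersection on which the curve classes that could break the symmetry no longer contribute.

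\subsection{A threefold}
Let $E$ be an elliptic curve, $\eta\in E$ a point of order two, and $z\mapsto\bar z$ the quotient map to $\bar E=E/\langle\eta\rangle$. Put $Y=E\times E\times\bar E$, and let $\sigma$ be the translation by $(\eta,0,0)$. Let $Y'$ be the blow-up of $Y$ along the disjoint curves
\[
C_+=\{(0,z,\bar z)\},\qquad C_-=\sigma C_+,
\]
with exceptional divisors $F_\pm$. The involution $\sigma$ lifts to $Y'$.

The fiber $S$ of $Y'\to\bar E$ over $0$ is the blow-up of $E\times E$ at the four points of $\{0,\eta\}^2$. Its exceptional curves are $e_{00},e_{0\eta}\subset F_+$ and $e_{\eta0},e_{\eta\eta}\subset F_-$. Let $Z_1,Z_2\subset S$ be the strict transforms of $E\times0$ and of the diagonal. They are disjoint, and each meets each of $F_+$ and $F_-$ transversally in one point. On $F_+$ both points lie on $e_{00}$. On $F_-$ one lies on $e_{\eta0}$ and the other on $e_{\eta\eta}$.

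Let $\nu\colon X_0\to Y'$ be the blow-up along $Z_1\sqcup Z_2$, with exceptional divisors $Q_1,Q_2$. Let $D_0\cong S$ be the strict transform of $S$, and put $V_0=(X_0,D_0)$. The surface $\cC_\pm=\nu^{-1}(F_\pm)$ is the blow-up of $F_\pm$ at two points, and it is transversal to $D_0$. The fibration $\cC_+\to C_+$ has one singular fiber, a chain of three curves whose middle curve lies in $D_0$. The fibration $\cC_-\to C_-$ has two singular fibers, each with one node.

Let $\gamma_\pm$ and $q_i$ be the classes of the fibers of $\cC_\pm\to C_\pm$ and $Q_i\to Z_i$. These four classes are linearly independent, and
\[
D_0\cdot\gamma_\pm=0,\qquad D_0\cdot q_i=1.
\]
Every rational curve in $X_0$ is contracted in $Y$. So it is a component of one of these fibers, and its class is one of
\begin{equation}\label{e:curves}
q_1,\quad q_2,\quad\gamma_\pm,\quad\gamma_+-q_1-q_2,\quad\gamma_--q_1,\quad\gamma_--q_2.
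\end{equation}

Choose a sufficiently ample $\sigma$-invariant line bundle $L$ on $Y'$ and a large integer $t$, so that
\[
L_i=t(\nu^*L-Q_1-Q_2-Q_i),\qquad i=1,2,
\]
are very ample. Put $d=L_i\cdot\gamma_\pm$, which does not depend on $i$ or on the sign, and $H=c_1(L_1)$. On a stack of genus zero maps, let $\bL_i$ be the vector bundle with fibers $H^0(C,f^*L_i)$. Write $\sM^\pm_n=\sM_{0,n}(V_0,\gamma_\pm)$.

\begin{lemma}\label{l:three}
\leavevmode
\begin{enumerate}[(i)]
\item $V_0$ has a symmetry $\phi$ which exchanges $\gamma_+$ and $\gamma_-$ and fixes $q_i$ and $c_1(L_i)$. The image of $\phi-1$ in $H^*(X_0)$ restricts to zero on $Q_1\sqcup Q_2$, and its image in $H^*(D_0)$ restricts to zero on $Z_1\sqcup Z_2$.
\item For $n\ge3$, $\alpha\in H^*(X_0)^{\otimes n}$, and any polynomial $\theta$ in the Chern classes of $\bL_1$ and $\bL_2$,
\[
\pi_*\big(\theta\,ev^*\alpha\cap[\sM_n^+]^{\vir}\big)=\pi_*\big(\theta\,ev^*(\phi\alpha)\cap[\sM_n^-]^{\vir}\big)\in H_*(\mbar_{0,n}).
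\]
\item $I_{V_0}(\gamma_+,H)<I_{V_0}(\gamma_-,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\sigma^*$ is the identity on $H^*(Y)$ and exchanges $[F_+]$ and $[F_-]$. Since $Z_i\cdot F_+=Z_i\cdot F_-$, the restriction $H^*(Y')\to H^*(Z_i)$ is invariant under $\sigma^*$. Dually, $\sigma^*$ fixes the Gysin image of $H^*(Z_i)$. Let $\iota$ be the inclusion of $Q_1\sqcup Q_2$ in $X_0$. The formula
\[
\phi(\nu^*a+\iota_*\xi)=\nu^*\sigma^*a+\iota_*\xi
\]
therefore gives a well defined ring involution of $H^*(X_0)$, with $\iota^*\phi=\iota^*$. It fixes $[D_0]$ and $c_1(L_i)$. It fixes $c(X_0)$, which differs from $\nu^*c(Y')$ by a class in the image of $\iota_*$. It preserves $H^2(X_0,\bZ)$, and we let it act dually on the torsion free group $H_2(X_0,\bZ)$.

On $H^2(D_0)$ let $\phi$ be the orthogonal reflection in
\[
w=(F_+-F_-)|_S=e_{00}+e_{0\eta}-e_{\eta0}-e_{\eta\eta},
\]
and let $\phi$ be the identity in the other degrees. This is a ring involution, since $w$ annihilates the classes of positive degree from $E\times E$. The restriction from $H^*(Y')$ intertwines $\sigma^*$ with $\phi$. Moreover $w\cdot Z_i=0$, so $\phi$ fixes the restrictions of the classes $\iota_*\xi$, and $w$ restricts to zero on $Z_i$. This proves (i).

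(ii) By \eqref{e:curves} and connectedness, a genus zero stable map of class $\gamma_\pm$ without markings is an isomorphism onto a fiber $\Phi$ of $\varpi\colon\cC_\pm\to C_\pm$. We show that $H^1(\Phi,T_{V_0})=0$.

Write $\cC=\cC_\pm$ and $D_\cC=D_0\cap\cC$. The bundle $T_{V_0}|_\cC$ is an extension of the normal bundle of $\cC$ by $T_\cC(-\log D_\cC)$. The normal bundle has degree $-1$ on one component of $\Phi$ and degree $0$ on the others, so it has no $H^1$ on $\Phi$. Near $\Phi$ there are exact sequences
\[
0\to T_\cC(-\log\Phi)\to T_\cC(-\log D_\cC)\to\bigoplus_{\Phi'}N_{\Phi'/\cC}\to0,
\]
\[
0\to\omega_\varpi^{-1}\to T_\cC(-\log\Phi)\to\cO_\cC\to0.
\]
Here $\Phi'$ runs over the components of $\Phi$ not contained in $D_0$, and each $N_{\Phi'/\cC}$ has degree $0$ or $-1$. The bundle $\omega_\varpi^{-1}$ has nonnegative degree on every component of the chain $\Phi$. Hence $R^1\varpi_*T_\cC(-\log D_\cC)=0$, and the vanishing follows by base change.

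So $\sM_n^\pm$ is smooth over $\fL_{V_0}$. Its virtual class is its fundamental class, and the maps from smooth curves disjoint from $D_0$ are dense. Let $\cC[n]$ be the space of $n$-pointed stable maps onto fibers of $\varpi$. It is obtained from the base curve by forming the universal curve $n$ times, and is therefore an integral variety. The map $\sM_n^\pm\to\cC_\pm[n]$ is proper and birational.

Identify $F_-$ with $F_+$ by $\sigma$. Then $\cC_+$ and $\cC_-$ are two members of the connected smooth family of blow-ups of $F_+$ at two distinct ordered points. Let $T\colon H^*(\cC_+)\to H^*(\cC_-)$ be parallel transport in this family. It is the identity on $H^*(F_+)$ and preserves the two exceptional classes. The varieties $\cC[n]$ vary in a flat proper family, so for $\xi\in H^*(\cC_+)^{\otimes n}$
\begin{equation}\label{e:transport}
\pi_*\big(ev^*\xi\cap[\cC_+[n]]\big)=\pi_*\big(ev^*(T\xi)\cap[\cC_-[n]]\big).
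\end{equation}

For $\alpha\in H^*(X_0)$ we have $T(\alpha|_{\cC_+})=(\phi\alpha)|_{\cC_-}$. For classes pulled back from $Y'$ this is the definition of $\phi$. For classes in the image of $\iota_*$ it holds because $Q_i\cap\cC_+$ and $Q_i\cap\cC_-$ are both fibers of $Q_i\to Z_i$.

Finally, $\bL_i$ is pulled back from the bundle $\varpi_*L_i$ on the elliptic curve $C_\pm$. Its degree is $\chi(\cC_\pm,L_i)$, which is independent of the sign by Riemann--Roch, since $T$ preserves $c_1(L_i)$. So $\theta$ is the pullback under $ev_1$ of a combination of $1$ and the fiber class, the same on both sides. Now (ii) follows from \eqref{e:transport}.

(iii) Apply Corollary~\ref{c:classes} with $B=\mbar_{0,5}$. By (ii), the term $k=0$ is the same for $\gamma_+$ and $\gamma_-$. By \eqref{e:two}, the other terms have $k=2$, with $\tau'$ and $\rho'$ rays lying over the same point of the finite set $B_2$. By Example~\ref{x:rays}, each such term is a negative multiple of $N(\tau')N(\rho')$, where
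\[
N(\tau')=\int_{[\sM(V_0,\tau')]^{\vir}}\prod_{i=1}^5ev_i^*H,\qquad
N(\rho')=\int_{[\sM(W,\rho')]^{\vir}}\prod_{i=1}^4ev_i^*\pt.
\]
The obstructions vanish, as shown above for $V_0$ and because $T_W=\cO(1)$. So these virtual classes are fundamental classes, of dimensions $5$ and $4$. Both numbers are therefore nonnegative. They are positive exactly when the images of the evaluation maps in $X_0^5$ and $(\bP^1)^4$ have dimensions $5$ and $4$.

For $\gamma_-$, every $N(\tau')$ vanishes. Indeed, the source curves have at least two nodes. If the image is a smooth fiber, at least two components are contracted, and the markings have at most three distinct images. As the fiber moves in a one-dimensional family, these maps give a locus of dimension at most $4$ in $X_0^5$. If the image is one of the two singular fibers, some component is contracted. Then two markings have the same image or a marking maps to the node, and again the locus has dimension at most $4$.

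For $\gamma_+$ there is a nonzero term. Take the singular fiber of $\cC_+$. Put the markings $1,2$ at general points of one outer curve, $3,4$ at general points of the other, and $5$ at a general point of the middle curve. These maps have log lifts, because $\sM_5^+\to\cC_+[5]$ is surjective. Only the middle curve lies in $D_0$, and the outer curves meet $D_0$ transversally. So the two edges have equal lengths, the type is a ray $\tau'$, and $N(\tau')>0$.

For $W$, consider the maps $z\mapsto(z^2-1)/\epsilon$. Put the markings $1,2$ near $z=1$ and $3,4$ near $z=-1$, with fixed general images, and put the marking $5$ at $\infty$. As $\epsilon\to0$, the limit is a chain of three curves, with the markings distributed as before. The middle curve is contracted to $\infty$ and the outer curves have degree one. Its type is a ray $\rho'$ with $N(\rho')>0$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{t:no}}

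\subsubsection*{The pair}
We define $V_i=(X_i,D_i)$ for $i=1,2$ in turn. Let $N_i$ be a large integer, $A_i$ an abelian variety of dimension $N_i(d+1)$, and $M_i$ a very ample line bundle on $A_i$. Put $\cL_1=L_1$ and $\cL_2=(L_2\boxtimes M_1)|_{X_1}$, so that $\cL_i$ is very ample on $X_{i-1}$. Let
\[
X_i\subset X_{i-1}\times A_i
\]
be the intersection of $N_i$ general members of $|\cL_i\boxtimes M_i|$, and let $D_i=X_i\cap(D_{i-1}\times A_i)$. Both are smooth and connected. We have
\[
\dim X_i=\dim X_{i-1}+N_id,\qquad K_{X_i}=K_{X_{i-1}}+N_i(\cL_i+M_i),
\]
so $K_{X_i}$ is ample for large $N_i$. We take $V=(X,D)=V_2$ and write $A=A_1\times A_2$. By the Lefschetz theorem, $H_2(X,\bZ)=H_2(X_0\times A,\bZ)$.

\subsubsection*{The symmetry}
Extend $\phi$ from $X_{i-1}$ to $X_{i-1}\times A_i$ by the identity on $H^*(A_i)$. It fixes $\chi=c_1(\cL_i\boxtimes M_i)$. Let $\iota$ now denote the inclusion of $X_i$. By the weak and hard Lefschetz theorems,
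\[
H^*(X_i)=\operatorname{im}\iota^*\oplus\ker\iota_*,
\]
and $\ker\iota_*$ lies in the middle degree. Thus $\ker\iota^*$ is the annihilator of $\chi^{N_i}$, and $\phi$ descends to $\operatorname{im}\iota^*$. Let $\phi$ be the identity on $\ker\iota_*$.

By the projection formula $\ker\iota_*$ is a module over $\operatorname{im}\iota^*$, so restricted classes of positive degree annihilate it. The product of two of its elements has top degree. Hence $\phi$ is a ring involution.

Define $\phi$ on $H^*(D_i)$ in the same way. Restriction to $D_i$ respects the two summands, by base change. The Chern classes and $[D_i]$ are restrictions of invariant classes. So $\phi$ is a symmetry of $V_i$.

By construction, $H^*(X)$ is spanned by the image of $H^*(X_0\times A)$ and by invariant classes of degree at least $\dim X_1>4$. Similarly, $H^*(D)$ is spanned by the image of $H^*(D_0\times A)$ and by invariant classes.

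\subsubsection*{The virtual classes}
Genus zero curves are contracted in $A_i$. The stack of genus zero log maps to $V_i$ is therefore the zero locus, in $\sM(V_{i-1})\times A_i$, of a section of the vector bundle with fibers $H^0(C,f^*(\cL_i\boxtimes M_i))^{\oplus N_i}$. The embedding of $V_i$ is strict. So the functoriality theorem of \cite{KKP}, applied relative to $\fL_V$, gives
\begin{equation}\label{e:KKP}
[\sM(V_i)]^{\vir}=0^!\big([\sM(V_{i-1})]^{\vir}\times[A_i]\big),
\end{equation}
where $0$ is the zero section. The same holds for $V_i\times W$.

In the class $\gamma_\pm$, it follows that the virtual class for $V$ pushes forward to $e(\mathbb V)\cap([\sM_n^\pm]^{\vir}\times[A])$, where
\[
\mathbb V=(\bL_1\boxtimes M_1)^{\oplus N_1}\oplus(\bL_2\boxtimes M_1\boxtimes M_2)^{\oplus N_2}.
\]
Again the same holds for the products with $W$.

\subsubsection*{Proof of (b)}
The rank of $\mathbb V$ is $\dim A$. So the integral of $e(\mathbb V)$ along $A$ is the positive number $\int_{A_1}c_1(M_1)^{\dim A_1}\int_{A_2}c_1(M_2)^{\dim A_2}$. The invariant $I_V(\gamma_\pm,H)$ is this number times $I_{V_0}(\gamma_\pm,H)$. Since $\phi H=H$ and $\phi\gamma_+=\gamma_-$, (b) follows from Lemma~\ref{l:three}(iii).

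\subsubsection*{Proof of (a)}
For $\beta=0$ the moduli stack is $\mbar_{g,n}\times X$. Its virtual class is a polynomial in Hodge classes, $[D]$ and the Chern classes of $X$, so (a) holds.

Let $\beta\ne0$. The virtual class is pulled back from the stack in which the markings of contact order zero are forgotten. Since $\ell(\mu)\le D\cdot\beta$, that stack has virtual dimension at most
\begin{equation}\label{e:vdim}
(\dim X-3)(1-g)-K_X\cdot\beta.
\end{equation}
For $g\ge1$ and $\beta$ effective this is negative, so all these classes vanish.

Let $g=0$. If the moduli stack is nonempty, then \eqref{e:curves} gives
\[
\beta=a_+\gamma_++a_-\gamma_-+b_1q_1+b_2q_2,\qquad a_\pm\ge0,\quad b_1+b_2=D\cdot\beta\ge0.
\]
For the pair $V_i$, the bound \eqref{e:vdim} equals
\[
(\dim X_{i-1}-3-K_{X_{i-1}}\cdot\beta)-N_i(L_i\cdot\beta-d).
\]
Since $\cL_i$ is ample, the first bracket is at most a constant times $L_i\cdot\beta$, with a constant independent of $\beta$ and $N_i$. If $L_i\cdot\beta>d$, then $L_i\cdot\beta-d\ge L_i\cdot\beta/(d+1)$. So for large $N_i$, the virtual classes of $V_i$ vanish in every class with $L_i\cdot\beta>d$.

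By \eqref{e:KKP}, the virtual classes of $V$ vanish unless $L_1\cdot\beta\le d$ and $L_2\cdot\beta\le d$. With $a=a_++a_-$, these conditions read
\[
(a-1)d+t(2b_1+b_2)\le0,\qquad(a-1)d+t(b_1+2b_2)\le0.
\]
If $a\ge1$, adding them gives $a=1$ and $b_1+b_2=0$, and then $b_1=b_2=0$. So only the classes with $a=0$ and the classes $\gamma_\pm$ remain. This set is stable under $\phi$.

If $a=0$, then $\phi\beta=\beta$. All curves lie over $Q_1\sqcup Q_2$, and their contact points lie over $Z_1\sqcup Z_2$. The image of $\phi-1$ in $H^*(X)$ is the restriction of its image in $H^*(X_0\times A)$, and likewise for $D$. By Lemma~\ref{l:three}(i), every evaluation map satisfies $ev_i^*\circ\phi=ev_i^*$, and (a) holds.

Finally let $\beta=\gamma_\pm$, so that $\mu$ is empty. The virtual class with one marking has complex dimension $2$. Hence an insertion of degree greater than $4$ gives zero, and it suffices to consider insertions from $H^*(X_0)\otimes H^*(A)$. Expand $e(\mathbb V)$ and integrate over $A$. The resulting identities are those of Lemma~\ref{l:three}(ii). \qed

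\begin{remark}
Maulik and Ranganathan \cite{MaR} reconstruct the log GW classes of a simple normal crossings pair from the absolute GW classes of all its strata. This is consistent with Theorem~\ref{t:no}, because the absolute theory of $D$ is not among the data which $\phi$ is required to preserve.
\end{remark}

\end{document}
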